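\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The strong hull property]{The strong hull property for two-dimensional Coxeter groups and graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong hull inequality of Gaetz and Gao for every two-dimensional Coxeter group. Together with the known finite cases, this settles it in rank at most three. We also determine exactly which Coxeter groups satisfy a coefficientwise refinement of the inequality; they include all right-angled groups and all groups of large type. Finally, we show that the inequality is preserved by graph products. The proofs count the chambers of a convex set by the finite parabolic subgroups interior to it, and use small roots to control the new subgroups that appear in a convex hull.
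\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, and write $m(s,t)$ for the order of $st$. A subset of $W$ is \emph{convex} if it contains every geodesic of the right Cayley graph joining two of its elements. The smallest convex set containing $X$ is denoted $\conv(X)$.

\begin{defin}[Gaetz and Gao \cite{GG}]
The group $W$ has the \emph{strong hull property} if
\begin{equation}\label{eq:hull}
|\conv(u,v,w)|\leq|\conv(u,v)|\cdot|\conv(v,w)|\qquad\text{for all }u,v,w\in W.
\end{equation}
\end{defin}

When (\ref{eq:hull}) holds, $\log|\conv(-,-)|$ is an invariant metric on $W$. In the symmetric group, (\ref{eq:hull}) contains Sidorenko's inequality for linear extensions \cite{Sid}.

Gaetz and Gao conjectured (\ref{eq:hull}) for all $W$. They proved it in types $A_n$ and $B_n$ and for right-angled groups, and checked types $G_2$, $H_3$, $D_4$ and $F_4$ by computer \cite{GG}. Liu \cite{Liu} added the three affine types $\widetilde A_2$, $\widetilde C_2$ and $\widetilde G_2$ through a case analysis in the plane. More recently, Gaetz and Gao \cite{GG2} obtained the inequality for pairs of elements whose hull is all of $W$.

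\subsection{Main results}

Recall that $W$ is \emph{two-dimensional} if any three distinct simple reflections generate an infinite group. This class contains Liu's three groups, all hyperbolic polygon groups, and all groups of \emph{large type} (those with $m(s,t)\geq3$ for all $s\neq t$).

\begin{theorem}\label{thm:2d}
Every two-dimensional Coxeter group has the strong hull property.
\end{theorem}

Our second result concerns groups of arbitrary dimension. The size of a finite convex set $C$ is refined by its \emph{Poincar\'e polynomial} $\pi(C;q)$, which has nonnegative coefficients and satisfies $\pi(C;1)=|C|$ (see Section~\ref{sec:count}). Call $r,s,t\in S$ an \emph{elbow} if $m(s,t)=2$ while $m(r,s)$ and $m(r,t)$ are finite and at least $3$.

\begin{theorem}\label{thm:elbow}
The following are equivalent:
\begin{enumerate}
\item $W$ has no elbow;
\item $\pi(\conv(A\cup B);q)\leq\pi(A;q)\,\pi(B;q)$ coefficientwise, for all finite convex sets $A,B$ with $A\cap B\neq\emptyset$;
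\item the same holds whenever $A=\conv(u,v)$ and $B=\conv(v,w)$.
\end{enumerate}
In particular, elbow-free groups have the strong hull property.
\end{theorem}

Right-angled and large-type groups have no elbows. Neither does any group whose Coxeter diagram has no two adjacent edges with finite labels.

Suppose that $S=S_1\sqcup\cdots\sqcup S_n$ and that, for each $i\neq j$, the function $m$ is identically $2$ or identically $\infty$ on $S_i\times S_j$. Then $W$ is a \emph{graph product} of the groups $W_{S_i}$. Right-angled groups are the case in which every $S_i$ is a singleton.

\begin{theorem}\label{thm:graph}
A graph product of Coxeter groups has the strong hull property if and only if each of the groups $W_{S_i}$ has it.
\end{theorem}

Combining these theorems with the finite cases from \cite{GG} gives a statement containing the main theorems of both \cite{GG} and \cite{Liu}.

\begin{cor}\label{cor:all}
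The strong hull property holds for any graph product of groups each of which is two-dimensional, elbow-free, or of type $A_n$, $B_n$, $H_3$, $D_4$ or $F_4$. In particular, it holds for every Coxeter group of rank at most three.
\end{cor}

Indeed, a group of rank at most three is two-dimensional, or a direct product of groups of rank at most two, or of type $A_3$, $B_3$ or $H_3$. Only the types $H_3$, $D_4$ and $F_4$ rely on the computer verification in \cite{GG}.

\begin{ex}
Suppose that $\ell(xy)=\ell(x)+\ell(y)$, and take $(u,v,w)=(\id,x,xy)$. Then (\ref{eq:hull}) reads $|[\id,xy]_R|\leq|[\id,x]_R|\cdot|[\id,y]_R|$. So in all of these groups, the size of a weak order interval is submultiplicative along reduced products.
\end{ex}

The natural common generalization of Theorem~\ref{thm:2d} and the last assertion of Theorem~\ref{thm:elbow} would cover all groups with no parabolic subgroup of type $A_3$, $B_3$ or $H_3$. We do not prove this, and we obtain nothing new in types $D_n$, $E_n$ or $H_4$.

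\subsection{Outline}

Section~\ref{sec:background} recalls our two tools, Zaslavsky's count of chambers in a convex set and the small roots of Brink and Howlett. Section~\ref{sec:2d} proves Theorem~\ref{thm:2d}. Sections~\ref{sec:elbow} and~\ref{sec:graph} prove Theorems~\ref{thm:elbow} and~\ref{thm:graph}; they do not depend on Section~\ref{sec:2d}.

\section{Background on Coxeter groups}\label{sec:background}

We refer to \cite{AB,BB} for the standard facts used without citation below.

\subsection{Roots, walls and convexity}

Let $V$ have basis $\{\alpha_s\mid s\in S\}$, with the bilinear form $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m(s,t))$. Let $\Phi^+$ be the set of positive roots, and let $\sigma_\beta$ be the reflection in a root $\beta$. We identify $\sigma_\beta$ with its \emph{wall} $\ker\beta\subset V^*$, and the elements of $W$ with the open \emph{chambers} of the Tits cone. The chambers on which $\beta$ is positive form the half-space
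\[
h_\beta=\{x\in W\mid x^{-1}\beta\in\Phi^+\}.
\]

Let $\beta\neq\pm\gamma$ be roots. Their walls \emph{meet} if all four sets $h_{\pm\beta}\cap h_{\pm\gamma}$ are nonempty. This is equivalent to $|\ip\beta\gamma|<1$, and also to $\sigma_\beta\sigma_\gamma$ having finite order. One of $h_\beta,h_\gamma$ contains the other if and only if $\ip\beta\gamma\geq1$. If $\alpha_s$ is negative on one and the same chamber for all $s\in J$, then $W_J$ is finite.

A wall \emph{cuts} $X\subseteq W$ if $X$ has chambers on both of its sides, and $T(X)$ is the set of such walls. A wall \emph{separates} two sets if they lie entirely on opposite sides of it. By a theorem of Tits, $\conv(X)$ consists of the chambers that no wall separates from $X$. Hence $T(\conv X)=T(X)$, and
\begin{equation}\label{eq:union}
T(\conv(A\cup B))=T(A)\cup T(B)\qquad\text{if }A\cap B\neq\emptyset.
\end{equation}

\subsection{Parabolic subgroups}

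A \emph{residue} is a coset $R=xW_J$ with $J\subseteq S$. It is convex, its stabilizer is the \emph{parabolic subgroup} $P=xW_Jx^{-1}$ of rank $|J|$, and the walls cutting $R$ are the walls of $P$. Each chamber $y$ has a \emph{shadow} in $R$: the unique chamber of $R$ not separated from $y$ by a wall of $P$.

Intersections of parabolic subgroups are parabolic, and a proper inclusion of parabolic subgroups strictly increases the rank. Every finite subgroup lies in a finite parabolic subgroup. The interior $\U$ of the Tits cone is convex and $W$-stable. The stabilizer of a point of $\U$ is a finite parabolic subgroup, generated by the reflections whose walls contain that point.

We often translate a whole configuration by an element of $W$, so that a chosen chamber becomes $\id$.

\subsection{Counting chambers}\label{sec:count}

Let $C$ be convex and $P$ a finite parabolic subgroup. We say that $P$ is \emph{interior} to $C$ if $C$ contains a residue with stabilizer $P$, and that $P$ is \emph{full} for $C$ if every wall of $P$ cuts $C$. Interior subgroups are full, but full subgroups need not be interior (see Example~\ref{ex:elbow}).

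Let $\mu(P)$ be the absolute value of the M\"obius invariant of the reflection arrangement of $P$. It is multiplicative over direct products, equals $1$ in rank at most one, and equals $m-1$ for a dihedral group of order $2m$. Following \cite{DKR}, for finite $C$ we set
\[
\pi(C;q)=\sum_{P\text{ interior to }C}\mu(P)\,q^{\rk P}.
\]

\begin{prop}[Zaslavsky \cite{Zas}; see also \cite{DKR}]\label{prop:zas}
If $C$ is finite, nonempty and convex, then $|C|=\pi(C;1)$.
\end{prop}

\begin{proof}
Zaslavsky's theorem says that finitely many hyperplanes divide an open convex set into $\sum_X|\mu(\hat0,X)|$ regions, where $X$ runs over the intersections of hyperplanes that meet the set. Apply this to the walls in $T(C)$ and to the interior $\Omega$ of the union of the closed chambers of $C$. The regions are the chambers of $C$.

A point of the Tits cone lies in $\Omega$ exactly when the residue formed by the chambers whose closures contain it is a subset of $C$. So the intersections meeting $\Omega$ are the fixed spaces of the interior subgroups $P$. The walls containing such a fixed space are the walls of $P$.
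\end{proof}

\subsection{Small roots}

A positive root $\gamma$ is \emph{small} if there is no positive root $\beta$ with $h_\beta\subsetneq h_\gamma$.

\begin{theorem}[Brink and Howlett \cite{BH}; see {\cite[\S4.7]{BB}}]\label{thm:BH}
The small roots are exactly those obtained from a simple root by a sequence of steps $\gamma\mapsto s\gamma$ with $s\in S$ and $-1<\ip\gamma{\alpha_s}<0$.
\end{theorem}

Induction on the number of steps shows that the nonzero coefficients of a small root $\gamma$ are at least $1$. Hence, if $s\notin\supp\gamma$ and $\ip\gamma{\alpha_s}>-1$, then $s$ has at most one neighbor in $\supp\gamma$ in the Coxeter diagram, and that edge has a finite label. This gives an observation of Brink.

\begin{prop}[Brink \cite{Br}]\label{prop:tree}
The support of a small root induces a tree with finite labels.
\end{prop}

Now let $P$ be full for a convex set $C$, and let $R$ be a residue with stabilizer $P$. We order the finite set of roots
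\[
\Gamma(R)=\{\gamma\mid R\subseteq h_\gamma,\ C\subseteq h_{-\gamma}\}
\]
by inclusion of the half-spaces $h_\gamma$. Minimal elements are thus the ones nearest to $R$.

\begin{lemma}\label{lem:Gamma}
With this notation:
\begin{enumerate}
\item For each $z\in R$, the set $\Gamma(R)$ consists of the roots positive on $z$ and negative on $C$. So $R\subseteq C$ if and only if $\Gamma(R)=\emptyset$.
\item The wall of each $\gamma\in\Gamma(R)$ meets every wall of $P$. The walls of two incomparable elements of $\Gamma(R)$ meet each other.
\item If $\gamma\in\Gamma(R)$ is minimal, then $x^{-1}\gamma$ is small for every $x\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A wall that does not cut $C$ is not a wall of $P$, so it does not cut $R$. This gives (1). Each wall of $P$ cuts both $R\subseteq h_\gamma$ and $C\subseteq h_{-\gamma}$, which gives the first half of (2). For the second half, $h_\beta\cap h_\gamma$ and $h_{-\beta}\cap h_{-\gamma}$ contain $R$ and $C$, and the other two intersections are nonempty by incomparability. Finally, if $x\in h_\beta\subsetneq h_\gamma$, then $\beta\in\Gamma(R)$ by (1), so $\gamma$ is not minimal.
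\end{proof}

\section{Two-dimensional Coxeter groups}\label{sec:2d}

In this section $W$ is two-dimensional, so its finite parabolic subgroups have rank at most two. We call those of rank two \emph{vertices}; a vertex $O$ with $m_O$ walls has \emph{degree} $m_O$. Two distinct walls lie in at most one vertex. Proposition~\ref{prop:zas} becomes
\begin{equation}\label{eq:2dcount}
|C|=1+|T(C)|+\nu(C),\qquad\text{where }\nu(C)=\sum_{O\text{ interior to }C}(m_O-1).
\end{equation}

The points of $\U$ fixed by a vertex $O$ form a convex set that meets no wall outside $O$. Hence $O$ stabilizes a unique residue $R$ of rank two, and we write $\Gamma(O)$ for $\Gamma(R)$. The roots of $O$ span a positive definite plane. We write $\gamma_O$ for the orthogonal projection of a root $\gamma$ to this plane.

\begin{lemma}\label{lem:proj}
If $R\subseteq h_\gamma$, then $\gamma_O<\gamma$ everywhere on $\U$.
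\end{lemma}

\begin{proof}
The vector $\gamma-\gamma_O$ is the average of the $O$-orbit of $\gamma$. Its value at $z\in\U$ is therefore $\gamma(\bar z)$, where $\bar z\in\U$ is the average of the $O$-orbit of $z$. The points of $\U$ fixed by $O$ form the common face of the chambers of $R$, and $\gamma$ is positive on this face.
\end{proof}

Fix an interval $A=\conv(u,v)$. Fullness and the sets $\Gamma(O)$ refer to $A$ until further notice. The difficulty in proving Theorem~\ref{thm:2d} comes from vertices that are full but not interior.

\begin{ex}\label{ex:elbow}
Let $r,s,t$ be an elbow, and let $u$ and $v$ be the longest elements of $W_{\{r,t\}}$ and $W_{\{r,s\}}$. The walls $s$ and $t$ both cut $A$, so $O=W_{\{s,t\}}$ is full. But the wall $r$ separates the residue of $O$ from $A$.
\end{ex}

\subsection{Folding}

We move such vertices into $A$ by reflecting them in separating walls.

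\begin{lemma}\label{lem:fold}
Let $O$ be a full vertex such that $\Gamma(O)$ has a least element $\gamma$, and put $\sigma=\sigma_\gamma$. Then $O'=\sigma O\sigma$ is full, and $\Gamma(O')=\Gamma(O)\setminus\{\gamma\}$.
\end{lemma}

\begin{proof}
Let $z$ be in the residue of $O$, and let $\beta$ be a root negative on $A$. We show that $\sigma z\in h_\beta$, or equivalently $z\in h_{\sigma\beta}$, if and only if $\beta\in\Gamma(O)\setminus\{\gamma\}$. This is clear for $\beta=\gamma$.

Suppose that $\beta\in\Gamma(O)\setminus\{\gamma\}$. Applying $\sigma$ to $h_\gamma\subsetneq h_\beta$ and taking complements gives $h_{-\sigma\beta}\subsetneq h_\gamma$. If $z\in h_{-\sigma\beta}$, then $-\sigma\beta$ is an element of $\Gamma(O)$ below $\gamma$, which is impossible. So $z\in h_{\sigma\beta}$.

Suppose that $\beta\notin\Gamma(O)$, so that $\beta$ is negative on $z$. Write $\sigma\beta=\beta-2\kappa\gamma$. If $\kappa\geq0$, then $\sigma\beta$ is negative on $z$, as required. If $\kappa<0$, then $\sigma\beta$ is negative on $A$. Were it positive on $z$, it would belong to $\Gamma(O)$, giving $h_\gamma\subseteq h_{\sigma\beta}$. Applying $\sigma$, we would get $A\subseteq h_{-\gamma}\subseteq h_\beta$, a contradiction.

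Thus all chambers of the residue of $O'$ are separated from $A$ by the same walls, those of $\Gamma(O)\setminus\{\gamma\}$. A wall of $O'$ that failed to cut $A$ would separate only some of these chambers from $A$. Hence $O'$ is full.
\end{proof}

\begin{cor}\label{cor:chain}
Let $O$ be a full vertex such that $\Gamma(O)$ is a nonempty chain $\gamma_1<\cdots<\gamma_d$. Put $g=\sigma_{\gamma_d}\cdots\sigma_{\gamma_1}$. Then $O^*=gOg^{-1}$ is interior to $A$, and $O$ is determined by $O^*$ and the wall of $\gamma_1$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:fold} $d$ times. The wall of $\gamma_1$ determines $\gamma_1$, which is negative on $A$. It therefore determines $\Gamma(O)=\{\beta\mid h_{\gamma_1}\subseteq h_\beta,\ A\subseteq h_{-\beta}\}$, and hence $g$.
\end{proof}

\subsection{Minimal separating walls}

We now show that $\Gamma(O)$ is a chain except in one configuration. The list of small roots below is a very special case of Brink's classification \cite{Br}; we derive it directly.

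\begin{lemma}\label{lem:list}
Let $O$ be a vertex with residue $R$, and let $\gamma$ be a root such that $x^{-1}\gamma$ is small for all $x\in R$. Then $m_O\leq3$. If $m_O=3$, then $\gamma$ is orthogonal to a root of $O$.

If $m_O=2$, translate so that $R=W_{\{s,t\}}$ and so that $a=-\ip\gamma{\alpha_s}$ and $b=-\ip\gamma{\alpha_t}$ are nonnegative. Then, up to exchanging $s$ and $t$, there is an elbow $r,s,t$ such that either
\begin{enumerate}
\item[(I)] $\gamma=\alpha_r$ and $(a,b)=\big(\cos\frac{\pi}{m(r,s)},\cos\frac{\pi}{m(r,t)}\big)$, or
\item[(II)] $\gamma=r\alpha_s$, $m(r,t)=3$, $m(r,s)=k\geq6$, and $(a,b)=\big(\cos\frac{2\pi}k,\cos\frac\pi k\big)$.
\end{enumerate}
In both cases $a,b\geq\frac12$ and $ab\geq\frac{\sqrt3}4$.
\end{lemma}

\begin{proof}
Choose $x\in R$ and write $R=xW_J$ with $J=\{s,t\}$, so that the small root $\theta=x^{-1}\gamma$ is \emph{$J$-dominant}: $\ip\theta{\alpha_s}\geq0$ and $\ip\theta{\alpha_t}\geq0$. Since $\gamma$ is positive on all of $R$, there is some $r\in\supp\theta\setminus J$.

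An element of $J\setminus\supp\theta$ commutes with $\supp\theta$, by dominance. If there were such an element, then $\{r,s,t\}$ would be disconnected with finite labels, and would generate a finite group. So $J\subseteq\supp\theta$. A tree on four or more nodes also has a disconnected three-element subset. By Proposition~\ref{prop:tree}, $\supp\theta=\{r,s,t\}$ is therefore a path $s_1,s_2,s_3$ with finite labels $k=m(s_1,s_2)\geq k'=m(s_2,s_3)$. It generates an infinite group, so either $k'\geq4$, or $k'=3$ and $k\geq6$.

Put $\lambda=2\cos\frac\pi k$ and $\lambda'=2\cos\frac\pi{k'}$, and write roots in the coordinates $\alpha_{s_1},\alpha_{s_2},\alpha_{s_3}$. A positive root $(y_1,y_2,0)$ with $y_1y_2\neq0$ is one of $(\lambda,1,0)$, $(1,\lambda,0)$, $(\lambda^2-1,\lambda,0)$, or else has $y_2\geq2$. A step of Theorem~\ref{thm:BH} adds $s_3$ to its support only if $\lambda'y_2<2$. Similarly, a step adds $s_1$ to the support $\{s_2,s_3\}$ only for the root $(0,1,\lambda')$. So the first root of full support in any sequence of steps is $\theta_1$, $\theta_2$ or $\theta_3$ in the following table.
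\[
\begin{array}{c|c|c|ccc}
&\text{root}&\text{occurs when}&2\ip{\cdot}{\alpha_{s_1}}&2\ip{\cdot}{\alpha_{s_2}}&2\ip{\cdot}{\alpha_{s_3}}\\\hline
\theta_1&(\lambda,1,\lambda')&\text{always}&\lambda&2-\lambda^2-\lambda'^2&\lambda'\\
\theta_2&(1,\lambda,\lambda)&k'=3&2-\lambda^2&0&\lambda\\
\theta_3&(\lambda^2-1,\lambda,\lambda)&k'=3&\lambda^2-2&2\lambda-\lambda^3&\lambda\\
\theta_4&(2,2\sqrt3,\sqrt3)&k'=3,\ k=6&-2&\sqrt3&0
\end{array}
\]
We have $2-\lambda^2-\lambda'^2\leq-2$ always, and $2\lambda-\lambda^3<-2$ for $k\geq7$. The only further steps are thus $\theta_2\mapsto\theta_3$ and, when $k=6$, $\theta_3\mapsto\theta_4$. So the table lists all small roots of full support.

None of them is $\{s_1,s_2\}$-dominant. The $\{s_2,s_3\}$-dominant ones are $\theta_2$ and $\theta_4$; these require $k'=3$, and each is orthogonal to $\alpha_{s_2}$ or $\alpha_{s_3}$. The $\{s_1,s_3\}$-dominant ones are $\theta_1$ and $\theta_3$. Their images under $s_1s_3$ are $\alpha_{s_2}$ and $s_2\alpha_{s_1}$, which gives (I) and (II). The bounds on $a$ and $b$ follow from the constraints on $k$ and $k'$.
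\end{proof}

\begin{defin}
A full vertex $O$ is \emph{special} if, after a translation, its residue is $W_{\{s,t\}}$ and $\Gamma(O)$ has the two minimal elements $\alpha_r$ and $r\alpha_s$, where $r,s,t$ is an elbow with $m(r,t)=3$ and $m(r,s)\geq6$. We fix such a choice and call the vertex $W_{\{r,s\}}$ the \emph{foot} of $O$.
\end{defin}

\begin{lemma}\label{lem:least}
If $O$ is full and $\Gamma(O)\neq\emptyset$, then $\Gamma(O)$ has a least element or $O$ is special.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Gamma}(3), Lemma~\ref{lem:list} applies to each minimal $\gamma\in\Gamma(O)$. By Lemma~\ref{lem:proj}, $\gamma_O$ is negative on $A$. The walls of $O$ divide $V^*$ into $2m_O$ sectors. Since $A$ is connected and is cut by all of these walls, it meets at least $m_O+1$ sectors.

Let $m_O=3$, and let $\beta$ be a root of $O$ orthogonal to $\gamma$. The region $\gamma_O<0$ meets exactly four sectors, two on each side of the wall of $\beta$. These must be the sectors met by $A$, so $\pm\beta$ does not depend on $\gamma$. Two distinct minimal elements $\gamma,\gamma'$ would have meeting walls. Then $\sigma_\beta,\sigma_\gamma,\sigma_{\gamma'}$ would generate a finite group with three linearly independent roots, which is impossible in dimension two.

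Let $m_O=2$, and translate as in Lemma~\ref{lem:list} for one minimal $\gamma$. Then $\gamma_O=-a\alpha_s-b\alpha_t$, so $A$ meets every sector except the one where $\alpha_s,\alpha_t<0$. That sector is determined by $A$, so the same translation works for all minimal $\gamma$. Both walls of $O$ separate $u$ from $v$. We may therefore name the endpoints $\{u,v\}=\{z_s,z_t\}$ so that
\begin{equation}\label{eq:ends}
\alpha_s<0<\alpha_t\ \text{ on }z_s,\qquad\alpha_t<0<\alpha_s\ \text{ on }z_t.
\end{equation}

Each minimal $\gamma$ is $\alpha_r$, $r\alpha_s$ or $r\alpha_t$ for some elbow $r,s,t$. We claim that $s\alpha_r$ and $sr\alpha_s$ are negative on $z_s$. If $\gamma$ is $\alpha_r$ or $r\alpha_t$, then $\alpha_r$ is negative on $z_s$, and so is every positive root of $W_{\{r,s\}}$. If $\gamma=r\alpha_s$, then $m(r,s)\geq6$, and both roots lie in the cone spanned by $\alpha_s$ and $r\alpha_s$. This proves the claim.

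Suppose that two different generators $r,r'$ occur. Then $\alpha_r$, $\alpha_{r'}$, $r\alpha_s$ and $r'\alpha_s$ are all negative on the chamber $sz_s$. In particular $Q=W_{\{r,r'\}}$ is finite. Write $(\alpha_s)_Q=-p\alpha_r-p'\alpha_{r'}$, and put $c=-\ip{\alpha_s}{\alpha_r}$ and $c'=-\ip{\alpha_s}{\alpha_{r'}}$. Solving for $p,p'$ and using $\ip{\alpha_r}{\alpha_{r'}}\leq0$ gives $p\geq c$ and $p'\geq c'$. Hence
\[
\alpha_s-(\alpha_s)_Q=\tfrac12(r\alpha_s+r'\alpha_s)+(p-c)\alpha_r+(p'-c')\alpha_{r'}
\]
is negative on $sz_s$, contradicting Lemma~\ref{lem:proj} for $Q$.

So only one $r$ occurs. The conditions on the labels in (II) allow at most one of $r\alpha_s$ and $r\alpha_t$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:dichotomy}
If a full vertex $O$ is not special, then $\Gamma(O)$ is a chain, possibly empty.
\end{prop}

\begin{proof}
We induct on $|\Gamma(O)|$. If $\Gamma(O)$ is nonempty, it has a least element $\gamma$ by Lemma~\ref{lem:least}. By Lemma~\ref{lem:fold}, it suffices to show that $O'=\sigma_\gamma O\sigma_\gamma$ is not special.

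Suppose that it is. Translate so that $O'$ has residue $W_{\{s,t\}}$ and $\Gamma(O')$ contains $\delta_1=\alpha_r$ and $\delta_2=r\alpha_s$. Put $c=\cos(\pi/m(r,s))\geq\sqrt3/2$ and $\eta=-\gamma$. The pair $(O',\eta)$ is the mirror image of $(O,\gamma)$, so Lemma~\ref{lem:list} applies to it. Thus $a=\ip\eta{\alpha_s}$ and $b=\ip\eta{\alpha_t}$ satisfy $|a|,|b|\geq\frac12$ and $|ab|\geq\frac{\sqrt3}4$.

Each $\delta_i$ lies above $\gamma$ in $\Gamma(O)$, so $e_i=-\ip\eta{\delta_i}\geq1$. The wall of $\delta_i$ meets the walls of $O$, whose roots are $\alpha_s-2a\eta$ and $\alpha_t-2b\eta$. Taking inner products gives
\[
|2ae_1-c|<1,\qquad|2be_1-\tfrac12|<1,\qquad|2ae_2-(2c^2-1)|<1.
\]
The first two inequalities force $a,b>0$. The last two then give
\begin{equation}\label{eq:bounds}
b\leq be_1<\tfrac34,\qquad a\leq ae_2<c^2.
\end{equation}

By Lemma~\ref{lem:list}, $\supp\eta=\{r',s,t\}$ for some $r'$. If $r'=r$, then $(a,b)$ is $(c,\frac12)$ or $(2c^2-1,c)$, and both violate (\ref{eq:bounds}). So $r'\neq r$. Since $s\eta$ and $t\eta$ are positive roots, the coefficients of $\alpha_s$ and $\alpha_t$ in $\eta$ are at least $2a$ and $2b$. Hence $e_1=-\ip\eta{\alpha_r}\geq2ac+b$. This gives $be_1\geq2abc+b^2\geq1$, again violating (\ref{eq:bounds}).
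\end{proof}

\begin{lemma}\label{lem:foot}
Let $F$ be the foot of a special vertex $O$. Then exactly two walls of $F$ do not cut $A$, and both separate the residue of $O$ from $A$. Moreover, $F$ is the foot of at most two special vertices.
\end{lemma}

\begin{proof}
Keep the notation of the definition and of (\ref{eq:ends}), and put $\lambda=2\cos(\pi/m(r,s))$. The walls of $\alpha_r$ and $r\alpha_s$ separate the residue of $O$ from $A$. Every other positive root of $F$ lies in the cone spanned by $\alpha_s$ and $\beta=rs\alpha_r=(\lambda^2-1)\alpha_r+\lambda\alpha_s$.

On $z_s$ the roots $\alpha_r$ and $\alpha_s$ are negative, hence so is $\beta$. We also have $\ip\beta{\alpha_t}=-(\lambda^2-1)/2\leq-1$, so $h_{-\beta}\cap h_{-\alpha_t}=\emptyset$. Hence $\alpha_s$ and $\beta$ are positive on $z_t$. All the other walls of $F$ therefore cut $A$.

Within the residue of $F$, the chambers separated from $A$ by both exceptional walls form a path. The chamber that was translated to $\id$ is one of its two ends. That end determines $r$ and $s$, since its $r$-wall does not cut $A$ and its $s$-wall does. It also determines $t$. Indeed, if $t'\neq t$ worked as well, then $\alpha_t$ and $\alpha_{t'}$ would both be negative on the endpoint of $A$ on which $\alpha_s>0$. Then $m(t,t')<\infty$, and $\{s,t,t'\}$ would generate a finite group.
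\end{proof}

\subsection{The inequality}

Theorem~\ref{thm:2d} follows from the next, slightly stronger, statement.

\begin{theorem}\label{thm:2dstrong}
Let $A=\conv(u,v)$, $B=\conv(v,w)$ and $H=\conv(u,v,w)$. Then
\[
|H|\leq|A|\cdot|B|-\nu(A)\nu(B).
\]
\end{theorem}

\begin{proof}
Put $\ell_A=|T(A)|$ and $\ell_B=|T(B)|$. By (\ref{eq:union}), every wall that cuts $H$ but not $A$ cuts $B$, and vice versa. We give each vertex $O$ interior to $H$ the weight $m_O-1$, and bound the total weight $\nu(H)$.

First consider those $O$ that are full, but not special, for $A$. By Proposition~\ref{prop:dichotomy}, either $O$ is interior to $A$ or Corollary~\ref{cor:chain} applies. In the second case the wall of $\gamma_1$ cuts $H$ but not $A$, so it lies in $T(B)$. Since $O$ and $O^*$ have the same degree, these vertices have total weight at most $\nu(A)(1+\ell_B)$. Likewise, those that are full but not special for $B$ have total weight at most $\nu(B)(1+\ell_A)$.

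Each remaining vertex is either full for neither $A$ nor $B$, or is special for one of them. In the first case we charge its weight to itself. In the second case its weight is $1$, and we charge it to its foot. For a vertex $F$ of degree $m$, let $n(F)$ be the number of pairs in $T(A)\times T(B)$ consisting of two distinct walls of $F$. We claim that the charge on $F$ is at most $n(F)$.
\begin{itemize}
\item Suppose that $F$ receives only its own weight. Then $i$ of its walls cut $A$, with $1\leq i\leq m-1$, and the others cut $B$. So $n(F)\geq i(m-i)\geq m-1$.
\item Suppose that $F$ is charged by special vertices for exactly one of the intervals, say $A$. Then $m\geq6$. By Lemma~\ref{lem:foot}, the charge is at most $(m-1)+2$. Also $m-2$ walls of $F$ cut $A$, and the other two cut $B$. So $n(F)\geq2(m-2)\geq m+1$.
\item Suppose that $F$ is charged by special vertices for both intervals. The charge is at most $(m-1)+4$. Two walls of $F$ cut only $A$, two cut only $B$, and the rest cut both. Counting the pairs that use a wall of one of the first two kinds gives $n(F)\geq4(m-2)-4\geq m+3$.
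\end{itemize}
This proves the claim. Two distinct walls lie in at most one vertex, so $\sum_Fn(F)\leq\ell_A\ell_B$. By (\ref{eq:2dcount}),
\[
|H|\leq1+\ell_A+\ell_B+\ell_A\ell_B+\nu(A)(1+\ell_B)+\nu(B)(1+\ell_A),
\]
and the right side equals $|A|\cdot|B|-\nu(A)\nu(B)$.
\end{proof}

\section{Elbow-free Coxeter groups}\label{sec:elbow}

We now drop the assumption on the dimension. The next lemma holds in every Coxeter group, and is used again in Section~\ref{sec:graph}.

\begin{lemma}\label{lem:local}
Let $P$ be full for a convex set $C$ but not interior to it. After a translation, $P=W_J$ and there is a small root $\gamma$ with the following properties:
\begin{enumerate}
\item $|\ip\gamma\beta|<1$ for all roots $\beta$ of $P$;
\item if $K\supseteq J\cup\supp\gamma$, then every residue $R'\subseteq W_K$ with stabilizer $P$ is separated from $C$ by a wall of $W_K$.
\end{enumerate}
\end{lemma}

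\begin{proof}
Among the residues with stabilizer $P$, choose $R$ with $|\Gamma(R)|$ least, and translate it to $W_J$. Let $\gamma$ be a minimal element of the nonempty set $\Gamma(R)$. By Lemma~\ref{lem:Gamma}, it is small and satisfies (1).

A wall that is not a wall of $W_K$ has $R$ and $R'$ on the same side. So if no wall of $W_K$ separated $R'$ from $C$, we would have $\Gamma(R')\subseteq\Gamma(R)\setminus\{\gamma\}$. This contradicts the choice of $R$.
\end{proof}

Every connected finite-type diagram with at least three nodes contains an elbow. In an elbow-free group, the irreducible components of a finite parabolic subgroup therefore have rank at most two.

\begin{prop}\label{prop:full}
If $W$ has no elbow, then every finite parabolic subgroup that is full for a convex set $C$ is interior to $C$.
\end{prop}

\begin{proof}
Suppose not. Take $P=W_J$ and $\gamma$ as in Lemma~\ref{lem:local}, and let $K=J\cup\supp\gamma$. We first show that $W_K$ is finite. By Proposition~\ref{prop:tree}, $|\supp\gamma|\leq2$. By Lemma~\ref{lem:local}(1), each $s\in J\setminus\supp\gamma$ has at most one neighbor in $\supp\gamma$, joined by a finite label.

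If $|\supp\gamma|=2$, such a neighbor would create an elbow. So $J\setminus\supp\gamma$ commutes with $\supp\gamma$, and $W_K$ is finite.

Now let $\gamma=\alpha_r$, so that $r\notin J$. If $r$ had two neighbors $s,t\in J$, they would be adjacent, as there are no elbows. Both coefficients of the root $s\alpha_t$ would then be at least $1$, giving $\ip\gamma{s\alpha_t}\leq-1$, contrary to (1). If $r$ has exactly one neighbor $s\in J$, then $s$ has no neighbor in $J$, again because there are no elbows. So $W_K$ is finite in this case too.

For each irreducible component $D$ of $W_K$, the group $P\cap D$ is trivial, is generated by one reflection, or equals $D$. Accordingly, let $R_D\subseteq D$ be:
\begin{itemize}
\item the shadow of any chamber of $C$;
\item the shadows of two adjacent chambers of $C$ on opposite sides of the wall of that reflection; or
\item all of $D$.
\end{itemize}
The product of the $R_D$ is a residue with stabilizer $P$, and no wall of $W_K$ separates it from $C$. This contradicts Lemma~\ref{lem:local}(2).
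\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elbow}]
Assume (1), and put $H=\conv(A\cup B)$. A \emph{marking} of a finite parabolic subgroup assigns a number in $\{1,\ldots,m_D-1\}$ to each irreducible component $D$ of rank two, where $m_D$ is the number of walls of $D$. The coefficient of $q^k$ in $\pi(C;q)$ counts the marked subgroups of rank $k$ interior to $C$.

Given a marked subgroup $P$ interior to $H$, we build marked subgroups $P_A$ and $P_B$ one component $D$ at a time.
\begin{itemize}
\item If $D$ is full for $A$, put it in $P_A$ with its mark.
\item Otherwise, if $D$ is full for $B$, put it in $P_B$ with its mark.
\item Otherwise, by (\ref{eq:union}), $D$ has rank two, some number $i\in\{1,\ldots,m_D-1\}$ of its walls cut $A$, and the rest cut $B$. Since $i(m_D-i)\geq m_D-1$, we can fix an injection from the marks of $D$ to the pairs $(\sigma,\tau)$ of walls of $D$ with $\sigma\in T(A)$ and $\tau\notin T(A)$. For the pair attached to the mark of $D$, put $\langle\sigma\rangle$ in $P_A$ and $\langle\tau\rangle$ in $P_B$.
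\end{itemize}
The groups $P_A$ and $P_B$ are parabolic, and their ranks add up to $\rk P$. They are full for $A$ and $B$ respectively, hence interior by Proposition~\ref{prop:full}.

The smallest parabolic subgroup containing $P_A$ and $P_B$ is $P$. The mark of each component $D$ can then be read from $P_A\cap D$ and $P_B\cap D$. So $P\mapsto(P_A,P_B)$ is injective, which proves (2). Clearly (2) implies (3).

Finally, let $r,s,t$ be an elbow, with $k=m(r,s)$ and $l=m(r,t)$. Let $u$ and $v$ be the longest elements of $W_{\{r,t\}}$ and $W_{\{r,s\}}$, and let $w=rv$. Then $w$ is adjacent to $v$, so $\pi(B;q)=1+q$. The walls cutting $A$ are the $k+l-2$ walls of these two dihedral groups other than $r$.

The hull $H$ consists of the elements whose left inversions all lie in $W_{\{r,s\}}\cup W_{\{r,t\}}$. So $W_{\{r,s\}}$, $W_{\{r,t\}}$ and $W_{\{s,t\}}$ are interior to $H$. The first two are not interior to $A$, because $\alpha_r$ is negative on $A$. Nor is the third. If it were, $\alpha_r$, $\alpha_s$ and $\alpha_t$ would all be negative on some chamber of $A$. So would the root $st\alpha_r$, whose reflection lies in neither dihedral group.

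Writing $p$ for the coefficient of $q^2$ in $\pi(A;q)$, the coefficient of $q^2$ in $\pi(H;q)$ is therefore at least $p+(k-1)+(l-1)+1$. In $\pi(A;q)(1+q)$ it is $p+k+l-2$. So (3) fails.
\end{proof}

\section{Graph products}\label{sec:graph}

Let $W$ be a graph product of the groups $W_i=W_{S_i}$. A \emph{factor} is a conjugate of some $W_i$. Distinct factors intersect trivially \cite[\S3]{AM}. A set of factors is \emph{compatible} if it is conjugate to a set of pairwise commuting groups $W_i$. Subsets of compatible sets are compatible.

If $W_J$ is finite, then the $S_i$ that meet $J$ commute with one another. It follows that the finite parabolic subgroups of $W$ are exactly the products
\[
P=\prod_{F\in\F}P_F,
\]
where $\F$ is compatible and each $P_F$ is a nontrivial finite parabolic subgroup of $F$. This expression is unique, and $\mu(P)=\prod\mu(P_F)$.

For each factor $F$, fix a residue with stabilizer $F$. It is a copy of the Cayley graph of some $W_i$. For convex $C$, let $C_F$ be the set of chambers of this residue that no wall of $F$ separates from $C$. Up to the identification given by shadows, $C_F$ does not depend on the chosen residue. If $C=\conv(X)$, then $C_F$ is the convex hull of the shadows of $X$.

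\begin{prop}\label{prop:product}
If $C$ is finite, nonempty and convex, then
\[
|C|=\sum_{\F\text{ compatible}}\ \prod_{F\in\F}\big(|C_F|-1\big).
\]
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:zas} to $C$ and to each $C_F$. It then suffices to show that $P=\prod P_F$ is interior to $C$ if and only if each $P_F$ is interior to $C_F$. The shadow in $F$ of a residue with stabilizer $P$ is a residue with stabilizer $P_F$, which gives one direction.

Conversely, suppose that each $P_F$ is interior to $C_F$. Then $P$ is full for $C$. If it is not interior, take $P=W_J$ and $\gamma$ as in Lemma~\ref{lem:local}. By Proposition~\ref{prop:tree}, $\supp\gamma$ lies in a single $S_i$. Every $s\in J\setminus S_i$ commutes with $S_i$, since otherwise $\ip\gamma{\alpha_s}\leq-1$. So for $K=J\cup S_i$ we have $W_K=W_i\times W_{J\setminus S_i}$.

The group $P\cap W_i$ is trivial or is one of the $P_F$. In either case it is the stabilizer of a residue $R_i\subseteq W_i$ that no wall of $W_i$ separates from $C$. Then $R_i\times W_{J\setminus S_i}$ has stabilizer $P$, and no wall of $W_K$ separates it from $C$. This contradicts Lemma~\ref{lem:local}(2).
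\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Each $W_i$ is convex in $W$, so it inherits the strong hull property. Conversely, suppose that every $W_i$ has the property. Let $A=\conv(u,v)$, $B=\conv(v,w)$ and $H=\conv(u,v,w)$, and put $a_F=|A_F|-1$ and $b_F=|B_F|-1$. Applying (\ref{eq:hull}) to the shadows of $u,v,w$ in $F$ gives
\[
|H_F|-1\leq a_F+b_F+a_Fb_F.
\]
We substitute this into Proposition~\ref{prop:product} and expand:
\[
|H|\leq\sum_{\substack{(\F_1,\F_2)\\\F_1\cup\F_2\text{ compatible}}}\ \prod_{F\in\F_1}a_F\prod_{F\in\F_2}b_F.
\]
Both $\F_1$ and $\F_2$ are compatible in every term. By Proposition~\ref{prop:product} for $A$ and $B$, the sum is at most $|A|\cdot|B|$.
\end{proof}

\begin{remark}
Consider a group that has elbows but no parabolic subgroup of type $A_3$, $B_3$ or $H_3$. One can still split a subgroup interior to $H$ into $P_A$ and $P_B$ as in Section~\ref{sec:elbow}, and try to fold $P_A$ into $A$ as in Section~\ref{sec:2d}. The folding wall must then be recorded together with $P_B$, and it need not commute with $P_B$. In dimension two this problem does not arise, because $P_B$ is trivial whenever folding is needed. We do not know how to overcome it in general.
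\end{remark}

\end{document}
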